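\documentclass[a4paper,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{rem}[proposition]{Remark}
\newcommand{\ket}[1]{\left\vert{#1}\right\rangle}
\newcommand{\one}{\mathbf{1}}
\def\CC{\mathbb{C}}

\begin{document}

\title{Entanglement classes reached and avoided by Grover's and Shor's algorithms:\\ the $n$-qubit case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaffali and Holweck found by computation that, on four qubits, the SLOCC class of the W state is absent from Shor's algorithm and, apart from a critical case, from Grover's algorithm. They left this unexplained. We prove that for every $n\geq5$, neither $W_n$ nor any other entangled Dicke state is SLOCC equivalent to a state of Grover's algorithm, to a periodic state, or to the Quantum Fourier Transform of a periodic state. This holds for all marked sets, iterations, shifts and periods, and the bound $n\geq5$ is optimal. We also obtain an exact formula for the Schmidt rank of Shor's output state across all bipartitions but the most balanced ones, and we determine the periodic states which are of GHZ type before and after the transform. As a by-product, no hypergraph state is SLOCC equivalent to $W_n$ for $n\geq4$, which answers a question of Qu, Ma, Wang and Bao.
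\begin{description}
\item[Keywords] Entanglement, Dicke states, Grover's algorithm, Shor's algorithm, Quantum Fourier Transform, Secant varieties.
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

A quantum algorithm visits a very small part of its Hilbert space, and one would like to know which kinds of entanglement this part contains. Numerical measures tell how much entanglement is produced. They do not tell to which class a state belongs under stochastic local operations and classical communication (SLOCC).

Jaffali and Holweck \cite{JH} computed these classes for Grover's and Shor's algorithms on four qubits. Their main observation is that some classes, notably that of the W state, are missing. Their method rests on the four-qubit classification. It does not extend to larger registers, and it gives no reason for the absence.

In this paper we work with an arbitrary number of qubits and with all the Dicke states $D_{n,k}=\sum_{|x|=k}\ket{x}$, where $|x|$ is the Hamming weight. The W state is $W_n=D_{n,1}$.

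\begin{theorem}\label{main}
Let $n\geq5$ and $1\leq k\leq n-1$. None of the following states is SLOCC equivalent to $D_{n,k}$:
\begin{enumerate}
\item a state obtained after an oracle or a diffusion gate of Grover's algorithm, for any marked set and at any iteration;
\item a periodic state, for any shift and any period;
\item the Quantum Fourier Transform (QFT) of a periodic state.
\end{enumerate}
\end{theorem}

The first two assertions fail for $n=4$. The reasons behind the theorem differ for the two algorithms. A Grover state has only two distinct amplitudes, and their ratio obeys a $2$-adic constraint which the Dicke classes cannot meet. For Shor's output, rank and border rank agree up to an exponentially large threshold, so that the algorithm avoids the limit points of the first secant varieties, such as $W_n$.

Section \ref{tools} sets up the tools and studies states with two amplitudes. Section \ref{grover} applies them to Grover's algorithm. Section \ref{shor} treats periodic states before and after the QFT, and contains the Schmidt rank formula (Theorem \ref{schmidt}). The three parts of Theorem \ref{main} are proved in Propositions \ref{groverDicke}, \ref{before} and \ref{after}. Section \ref{conclusion} lists what remains open.

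\section{Entanglement of $n$-qubits}\label{tools}

\subsection{Secant varieties and ranks}

Put $N=2^n$. The qubits are labelled $0,\dots,n-1$, and a string $x$ is identified with the integer $\sum_i x_i2^i$. States are not normalized. We write $\psi(x)$ for the amplitudes of $\psi$, and $\one$ for any array whose entries all equal $1$. We write $\psi\sim\psi'$ for SLOCC equivalence, that is, equivalence under $GL_2(\CC)^n$.

The rank of $\psi$ is the least number of product vectors with sum $\psi$. Let $X$ be the Segre variety of product states. The secant variety $\sigma_d(X)$ is the closure of the states of rank at most $d$, and the border rank of $\psi$ is the least $d$ with $[\psi]\in\sigma_d(X)$. Every Schmidt rank is at most the border rank, which is at most the rank. All these numbers are SLOCC invariants; see \cite{HJN,GMO} for their use in classification. We need four standard facts, in which $n\geq5$ and $1\leq k\leq n-1$.

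\begin{itemize}
\item[(F1)] No qubit factors out of $D_{n,k}$ or of $GHZ_n=\ket{0\dots0}+\ket{1\dots1}$. The Schmidt rank between two qubits and the others is at most $3$ for $D_{n,k}$, and equals $2$ for $GHZ_n$.
\item[(F2)] The rank of $D_{n,k}$ is $\max(k,n-k)+1$ \cite{CCDJW}. In particular it is at least $4$.
\item[(F3)] A sum of two product vectors on at least two qubits is in the GHZ class if and only if their factors are non-proportional on every qubit. They are then, up to scalars, the only product vectors in their span.
\item[(F4)] A symmetric product vector on $m$ qubits has the form $u^{\otimes m}$. It therefore involves all Hamming weights, or only the weight $0$, or only the weight $m$.
\end{itemize}

\subsection{Two-valued states in the W class}

A state is \emph{two-valued} if its amplitudes take at most two values. Fixing all bits except $x_i$ leaves a vector of $\CC^2$, called an \emph{$i$-edge}. Fixing all bits except $x_i,x_j$ leaves a $2\times2$ matrix $F$, called an \emph{$(i,j)$-face}, whose columns are $i$-edges. The dimension of the span of the $(i,j)$-faces is the Schmidt rank between $\{i,j\}$ and the other qubits.

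\begin{lemma}\label{elementary}
\begin{enumerate}
\item[(a)] The nonzero $i$-edges of a two-valued state lie on at most three lines through the origin.
\item[(b)] A sum of $p$ terms, each chosen independently among two distinct complex numbers, takes at least $p+1$ values. If it takes exactly $p+1$, the $p$ differences are equal up to sign.
\item[(c)] A two-valued product vector on at least two qubits, with no factor proportional to $\one$, is a multiple of a basis vector or of the function $(-1)^{|x|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the values are $\alpha,\beta$, every edge is a multiple of $(1,1)$, $(\alpha,\beta)$ or $(\beta,\alpha)$.

(b) Rotate the complex plane and order each pair so that all differences have positive real part. Raising the terms one at a time gives $p+1$ sums with increasing real parts. If there is no other value, the second sum does not depend on which term is raised first.

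(c) If one factor has a zero coordinate, there is only one nonzero amplitude value, so every factor has a zero coordinate. Otherwise write the factors as $(1,\lambda_i)$ with $\lambda_i\neq0,1$. For $i\neq j$ the numbers $1,\lambda_i,\lambda_j,\lambda_i\lambda_j$ take two values, which forces $\lambda_i=\lambda_j=-1$.
\end{proof}

Let $\psi=(\bigotimes_iG_i)D_{n,k}$ with $G_i\in GL_2(\CC)$. We read the rows of $G_i$ as two independent polynomials $\varphi_{i,\varepsilon}(z)=(G_i)_{\varepsilon0}+(G_i)_{\varepsilon1}z$, and call them the \emph{forms} of qubit $i$. Writing $[z^k]$ for the coefficient of $z^k$, we have
\begin{equation}\label{forms}
\psi(x)=[z^k]\prod_i\varphi_{i,x_i}(z).
\end{equation}
Thus a string $x$ selects one form on each qubit. Exchanging the two coefficients of every form replaces $k$ by $n-k$; we call this \emph{duality}. We denote by $I$ the set of qubits having a form proportional to $z$.

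\begin{lemma}\label{normal}
Let $\psi\sim D_{n,k}$ be two-valued, with $|I|>k\geq1$. After rescaling, $\psi$ has values in $\{0,1\}$ and has a representation \eqref{forms}, with the same set $I$, in which every form is $z$ or of the type $1+\lambda z$.
\end{lemma}

\begin{proof}
Selecting $k+1$ multiples of $z$ gives a zero amplitude, so we may assume that the values are $0$ and $1$. Now select the multiples of $z$ on exactly $k$ qubits of $I$. The amplitude is the product of their coefficients and of the constant terms of the other selected forms. It is nonzero, hence equal to $1$.

It follows that the two forms of a qubit outside $I$ have the same constant term. Up to a global factor $C$, all forms are therefore of the type $c_iz$ or $1+\lambda z$. We have $C\prod_{i\in T}c_i=1$ for every $k$-subset $T$ of $I$, so the $c_i$ have a common value $c$ and $Cc^k=1$. It remains to take $cz$ as the new variable.
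\end{proof}

\begin{proposition}\label{W}
Let $n\geq4$. A two-valued state $\psi\sim W_n$ is a uniform superposition of $n$, $n+1$ or $2n-1$ basis states. In the first case these are the $n$ Hamming neighbours of one string.
\end{proposition}

\begin{proof}
Fix a qubit $i$, and select on every other qubit $\nu$ a form proportional to some $1+\lambda_\nu z$. The resulting $i$-edge is a nonzero multiple of $G_i(\sum_\nu\lambda_\nu,\,1)^T$. A qubit outside $I$ offers two distinct values of $\lambda_\nu$. If three qubits were outside $I$, we could take for $i$ a fourth qubit, and Lemma \ref{elementary}(b) would give $i$-edges on four distinct lines. This contradicts Lemma \ref{elementary}(a). Hence $|I|\geq n-2>1$, and Lemma \ref{normal} applies.

The amplitude is now $0$ if at least two forms $z$ are selected, $1$ if exactly one is, and the sum of the selected $\lambda$'s if none is. This sum takes at most two values, so at most one qubit is outside $I$. If there is none, the support consists of the neighbours of one string, with or without that string. If there is one, the support has $2(n-1)+1$ elements.
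\end{proof}

\subsection{Two-valued states in the other Dicke classes}

In this subsection $n\geq5$ and $2\leq k\leq n-2$. Fix two qubits $i,j$, and let $P=\sum_he_hz^h$ be the product of the forms selected on the other qubits. The corresponding face is
\begin{equation}\label{face}
F=G_i\begin{pmatrix}e_k&e_{k-1}\\ e_{k-1}&e_{k-2}\end{pmatrix}G_j^T.
\end{equation}
The products $P$ span all polynomials of degree at most $n-2$, so the faces span a space of dimension $3$. They satisfy exactly one linear relation $B\cdot F=\sum B_{\varepsilon\varepsilon'}F_{\varepsilon\varepsilon'}=0$, up to a scalar. It is given by $G_i^TBG_j\propto\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $B$ is invertible and
\begin{equation}\label{transport}
G_j\propto B^{-1}\Omega\,G_i.
\end{equation}

We begin with the case where one of the two values is zero.

\begin{proposition}\label{quarter}
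A uniform superposition of $N/4$ basis states is not equivalent to $D_{n,k}$.
\end{proposition}

\begin{proof}
Suppose that $\psi\sim D_{n,k}$ is such a state. Some face vanishes. Otherwise every face would contain exactly one point of the support, these points would be at mutual Hamming distance at least $3$, and we would get $(n+1)N/4\leq N$.

\emph{Step 1: up to duality, $|I|>k$.} Among the vanishing $(i,j)$-faces, take one for which the number of selected monomials is maximal. Up to a scalar,
\[
P=z^a\prod_{\nu\in J}(1+\lambda_\nu z),\qquad \lambda_\nu\neq0,\qquad e_{k-2}=e_{k-1}=e_k=0.
\]
The coefficients of $P_\nu=P/(1+\lambda_\nu z)$ in degrees $k-3,\dots,k$ are then $\gamma_\nu(1,-\lambda_\nu,\lambda_\nu^2,-\lambda_\nu^3)$, where $\gamma_\nu$ depends only on the value $\lambda_\nu$. Reading the identity $zP'=aP+\sum_\nu\lambda_\nu zP_\nu$ in degrees $k-2,k-1,k$ gives
\[
\sum_{\nu\in J}\gamma_\nu\lambda_\nu^h=0\qquad(h=1,2,3).
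\]
By the Vandermonde determinant, either all the $\gamma_\nu$ vanish, or $\gamma_\nu\neq0$ for at least four distinct values $\lambda_\nu$.

Select the other form on a qubit $\nu\in J$. This turns $(e_{k-2},e_{k-1},e_k)$ into $\gamma_\nu(1,-\lambda_\nu,\lambda_\nu^2)$ times a nonzero number. If $\gamma_\nu\neq0$, the columns of the new face \eqref{face} span the line of $G_i(-\lambda_\nu,1)^T$. Lemma \ref{elementary}(a) forbids four such lines, so all the $\gamma_\nu$ vanish.

The new face is therefore zero, and by maximality it has the same set $J$. Repeating the argument, we see that the face vanishes for all selections on $J$. By linearity, no integer of $[a,a+|J|]$ belongs to $\{k-2,k-1,k\}$. So either $a>k$, or the number $n-2-a-|J|$ of selected constant forms exceeds $n-k$. These two cases are dual.

\emph{Step 2: the forms.} We apply Lemma \ref{normal} and put $h=n-k+1$, so that $3\leq h\leq n-1$. If $k-1$ forms $z$ are selected, the amplitude is the sum of the $h$ selected $\lambda$'s. If $k-2$ are selected, it is the second elementary symmetric function of the $h+1$ selected $\lambda$'s. All these numbers are $0$ or $1$.

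Suppose first that some qubit is outside $I$. Its two forms must give the sums $0$ and $1$, so the sum of the other $h-1$ terms does not depend on the selection. Hence all the other qubits are in $I$ and share one value $\lambda$. The exceptional qubit has the values $\varepsilon-(h-1)\lambda$ with $\varepsilon=0,1$. The second symmetric functions are $-\binom h2\lambda^2+\varepsilon h\lambda$. Their difference shows that $\lambda$ is real, and then $\varepsilon=0$ gives $\lambda=0$.

Suppose now that all qubits are in $I$. The differences of the $\lambda$'s and their sums $h$ at a time are integers, so the $\lambda$'s are real. If all these sums were $1$, every $\lambda$ would be $1/h$, and the second symmetric function would be $(h+1)/(2h)\notin\{0,1\}$. So some $h$ of the $\lambda$'s have sum zero. Adjoin one more. The second symmetric function is then $-\frac12$ times the sum of the squares of the first $h$, which must therefore all vanish. Exchanging one or two of them for other $\lambda$'s shows that the others are $0$ or $1$, and that at most one equals $1$.

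In both cases every qubit has the forms $\{1,z\}$, except at most one, which has $\{1,1+z\}$ or $\{z,1+z\}$.

\emph{Step 3: counting.} Summing \eqref{forms} over $x$, we find that the support has $\binom nk(n+t)/n$ elements, with $t\in\{0,k,n-k\}$. Thus
\[
\binom nk(n+t)=n\,2^{n-2}.
\]
By Kummer's theorem, a power of $2$ dividing $\binom nk$ is at most $n$. So $2^{n-2}<2n^2$, which gives $n\leq9$. Moreover the odd part of $\binom nk$ divides $n$. For $5\leq n\leq9$ this leaves, up to duality, only $\binom52=10$ and $\binom92=36$. They would require $t=-1$ and $t=23$, which is impossible.
\end{proof}

Next we consider the case where all qubits have the same two forms $s,t$. The state is then $\psi(x)=f(|x|)$, with $f(w)=[z^k]s^{n-w}t^w$. Write $zs'=\mu_1s+\mu_2t$ and $zt'=\mu_3s+\mu_4t$. Applying $z\frac{d}{dz}$ to $s^{n-w}t^w$ gives
\begin{equation}\label{rec}
kf(w)=(n-w)\big(\mu_1f(w)+\mu_2f(w+1)\big)+w\big(\mu_3f(w-1)+\mu_4f(w)\big),\qquad0\leq w\leq n.
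\end{equation}
Note that if $\mu_2=\mu_3=0$, then $s$ and $t$ are monomials and $f(w)\neq0$ for a single $w$.

\begin{lemma}\label{symmetric}
The numbers $f(0),\dots,f(n)$ do not all belong to a set of two nonzero numbers.
\end{lemma}

\begin{proof}
Suppose that they do. The ratios $\rho_w=f(w+1)/f(w)$ lie in a set $\{1,\rho,\rho^{-1}\}$. They are not all equal, since $\psi$ is entangled. Put $a=\rho_0$ and $b=\rho_{n-1}$. Divide \eqref{rec} by $f(w)$, and eliminate $\mu_1,\mu_4$ by means of the cases $w=0$ and $w=n$. This gives
\[
(n-w)\mu_2(\rho_w-a)+w\mu_3(\rho_{w-1}^{-1}-b^{-1})=0,\qquad1\leq w\leq n-1.
\]
The numbers $\mu_2,\mu_3$ are not both zero, and if only one of them were zero, all ratios would be equal. So there is $\kappa\neq0$ with
\begin{equation}\label{ratio}
(n-w)(\rho_w-a)=\kappa w\,(\rho_{w-1}^{-1}-b^{-1}).
\end{equation}
Thus $\rho_w=a$ if and only if $\rho_{w-1}=b$. Since the ratios are not all equal, $a\neq b$. The word $\rho_0\cdots\rho_{n-1}$ is then a concatenation of blocks $ac\cdots cb$, where $c$ is the third possible ratio, if there is one.

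By \eqref{ratio}, any pair $(\rho_{w-1},\rho_w)\neq(b,a)$ determines $w$. So each of $ab$, $ac$ and $cc$ occurs at most once in the word. Exchanging $s$ and $t$ reverses the order of the blocks. As $n\geq5$, we may assume that the word is $abacb$ or $abaccb$. The equations $w=1$ and $w=3$ give
\[
\kappa=(n-1)ab,\qquad(n-3)(c-a)=3(n-1)(b-a).
\]
For $n=6$ we get $c-a=5(b-a)$, whereas the equations $w=4,5$ give $c-a=\frac25(b-a)$. For $n=5$ we get $c-a=6(b-a)$, and the equation $w=4$ gives $c=-80a$, whence $b=-\frac{25}2a$. But no ordering of $1,-\frac{25}2,-80$ is a geometric progression, while $\rho^{-1},1,\rho$ is one. Both cases are contradictory.
\end{proof}

Up to a scalar, every nonconstant two-valued state can be written as $y+\xi\one$, where $\xi\in\CC$ and $y$ has values $\pm1$.

\begin{proposition}\label{ratioprop}
If $y+\xi\one\sim D_{n,k}$, then $\xi\in\{\pm1,\pm\frac13,\pm\frac15\}$.
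\end{proposition}

\begin{proof}
Suppose that $\xi$ is not in this set. We view the faces of $y$ as vertices of the cube $\{\pm1\}^4$, and use the list of hyperplanes spanned by such vertices (Lemma \ref{cube} in the Appendix).

\emph{First case: $\xi\neq0$.} We claim that the affine hull of the $(i,j)$-faces of $\psi=y+\xi\one$ is their whole linear span. If not, some linear functional equals $1$ on all of them. By \eqref{face}, a combination of $D_{n-2,k-2}$, $D_{n-2,k-1}$ and $D_{n-2,k}$ is then equivalent to $\one$. It involves at most three of the $n-1\geq4$ Hamming weights. By (F4) and duality, we may assume that $k=2$ and that $e_0$ is a nonzero constant.

The forms outside $\{i,j\}$ can then be normalized to $1+\lambda z$, and the face is an injective affine function of $(e_1,e_2)$. An affine plane projects bijectively onto some pair of coordinates. So it contains at most four vertices of the cube, and four such vertices form a parallelogram. Let three qubits outside $\{i,j\}$ vary. By Lemma \ref{elementary}(b), $e_1$ takes exactly four values, $e_2$ is a function of $e_1$, and the two $\lambda$'s of each of these qubits differ by the same $\delta\neq0$. Replacing a given $\lambda$ by $\lambda+\delta$ adds $\delta$ to $e_1$ and $\delta(e_1-\lambda)$ to $e_2$. The second difference of $e_2$ is thus $\delta^2$. The four points $(e_1,e_2)$ lie on a parabola and do not form a parallelogram. This proves the claim.

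The faces of $y$ therefore span the affine hyperplane $B\cdot y=d$, with $d=-\xi\,B\cdot\one$. Normalize $(B;d)$ as in Lemma \ref{cube}. If $|d|=1$, then $|B\cdot\one|\in\{1,3,5\}$. If $|d|=2$, then $B$ is an invertible matrix with entries $\pm1$, so $|B\cdot\one|=2$. Both cases give an excluded value of $\xi$. Hence $d=0$ and $B\cdot\one=0$. Since $B$ is invertible, the relation is $F_{01}=F_{10}$ or $F_{00}=F_{11}$.

Fix $i$, and flip each qubit $j$ for which the second relation holds. By \eqref{transport}, all the $G_j$ are now proportional to $G_i$. The values $\xi\pm1$ are nonzero, and this contradicts Lemma \ref{symmetric}.

\emph{Second case: $\xi=0$.} The faces and their negatives affinely span the hyperplane $B\cdot y=0$. By Lemma \ref{cube}, $B$ is proportional to a signed permutation matrix or to an invertible matrix with entries $\pm1$. Let $s,t$ be the forms of one qubit. Bit flips and sign flips keep the amplitudes in $\{\pm1\}$. By \eqref{transport} we may thus assume that $\psi(x)=\Lambda(\prod_i\varphi_{i,x_i})$, where $\Lambda=C[z^k]$ and each qubit has the forms $(s,t)$ or $(s+t,s-t)$. The two types play symmetric roles, so we suppose that at least three qubits are of the first type. By Lemma \ref{symmetric}, at least one is of the second type.

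If exactly one is, then $Cf(w)\pm Cf(w+1)\in\{\pm1\}$, so the numbers $Cf(w)$ are alternately $0$ and $\pm1$. There are at least two zeros in the range $1\leq w\leq n-1$, and at each of them \eqref{rec} gives $(n-w)|\mu_2|=w|\mu_3|$. So $\mu_2=\mu_3=0$, which is impossible because $f$ is nonzero at several points.

Otherwise take two qubits of each type, and let $P$ be any product of forms selected on the remaining $n-4$ qubits. Put $g_\pm(w)=\Lambda\big(P\,(s\pm t)s^{3-w}t^w\big)$ for $0\leq w\leq3$. As before, each of these two sequences is alternately $0$ and $\pm1$. They also satisfy
\[
g_+(w)-g_+(w+1)=g_-(w)+g_-(w+1),\qquad0\leq w\leq2.
\]
If both were nonzero at the same $w\in\{1,2\}$, the equations for $w$ and $w-1$ would give $g_-(w)=g_+(w)=-g_+(w)$. So they vanish on opposite parities, and the same equations give $g_\pm(w+2)=-g_\pm(w)$ for $w=0,1$. This means that $\Lambda\big(PQ\,(s^2+t^2)\big)=0$ for all $Q$ of degree at most $2$. The faces of the two qubits of the first type then satisfy $F_{00}+F_{11}=0$ as well as $F_{01}=F_{10}$. This contradicts the uniqueness of $B$.
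\end{proof}

\section{Entanglement in Grover's algorithm}\label{grover}

\subsection{Grover's algorithm}

Let $\mathcal S$ be the set of marked strings, with $0<|\mathcal S|<N$; otherwise the state never leaves the line of $\one$. The algorithm \cite{Grover} starts from $\one$ and alternates two gates. The oracle changes the sign of the amplitudes on $\mathcal S$, and the diffusion reflects all amplitudes about their mean.

Let $y$ equal $1$ on $\mathcal S$ and $-1$ elsewhere. Every state of the algorithm is proportional to $y+\xi\one$, where $\xi=\infty$ stands for the initial state. Indeed the oracle sends $y+\xi\one$ to $-(\one+\xi y)$, and the mean of $y$ is $2|\mathcal S|/N-1$. The two gates therefore act by
\begin{equation}\label{dynamics}
\text{oracle: }\xi\mapsto\frac1\xi,\qquad\text{diffusion: }\xi\mapsto c-\xi,\qquad\text{where }c=2-\frac{4|\mathcal S|}N.
\end{equation}

\subsection{Previous work}

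In 2011, Bru{\ss} and Macchiavello \cite{BM} studied the multipartite entanglement of the states with amplitudes $\pm1$, which are produced by the first oracle call. These are the hypergraph states.

In 2013, Qu \textit{et al.} showed that no three-qubit hypergraph state is in the W class \cite{Qu3}, and that no hypergraph state is equivalent to $W_n$ under local unitaries \cite{Qu}. In \cite[Section V]{Qu} they left the SLOCC problem open for $n\geq4$. The 2026 review \cite{review} discusses both papers, and we know of no later solution.

In 2016, Holweck, Jaffali and Nounouh \cite{HJN} related the algorithm to secant varieties. They showed that a single marked element leads to the GHZ class, and noticed that the W class is not reached on three qubits.

Two years later, Jaffali and Holweck \cite{JH} computed the classes reached on four qubits for $|\mathcal S|\leq8$. They met $W_4$ only in the critical case $|\mathcal S|=N/4$. In 2020, de Boutray \textit{et al.} \cite{Mermin} examined the states of the algorithm numerically with Mermin polynomials.

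\subsection{The $n$-qubit case}

\begin{lemma}\label{twoadic}
If $|\mathcal S|\in\{\frac N4,\frac N2,\frac{3N}4\}$, then $\xi\in\{\infty,0,c\}$ at every step. Otherwise $\xi=0$ after the first oracle, and at every later step $\xi$ is a nonzero rational number with nonzero $2$-adic valuation.
\end{lemma}

\begin{proof}
In the first case $c\in\{1,0,-1\}$, and both maps \eqref{dynamics} preserve $\{\infty,0,c\}$. In the second case $c$ is a dyadic rational which is not an integer, so $v_2(c)<0$. The first iteration ends with $\xi=c$. If $v_2(\xi)=v_2(c)$, then $v_2(1/\xi)>0$ and $v_2(c-1/\xi)=v_2(c)$. The result follows by induction.
\end{proof}

\begin{proposition}\label{groverDicke}
For $n\geq5$ and $1\leq k\leq n-1$, no state of Grover's algorithm is equivalent to $D_{n,k}$. For $n=4$, the class of $W_4$ is reached if and only if $\mathcal S$ or its complement consists of the four neighbours of one string.
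\end{proposition}

\begin{proof}
By duality $D_{n,n-1}\sim W_n$. In all the cases of the statement, Propositions \ref{W} and \ref{ratioprop} require $\xi\in\{\pm1,\pm\frac13,\pm\frac15\}$. These six numbers have $2$-adic valuation zero. By Lemma \ref{twoadic} we must have $\xi=c=\pm1$. The state is then the uniform superposition of $\mathcal S$ if $c=1$, and of its complement if $c=-1$. In both cases it has $N/4$ terms.

For $2\leq k\leq n-2$, Proposition \ref{quarter} excludes this. For $W_n$, Proposition \ref{W} requires $2^{n-2}\in\{n,n+1,2n-1\}$. The only solution with $n\geq4$ is $2^{n-2}=n=4$, which gives the stated sets. Conversely, for these sets the first iteration produces $W_4$ up to bit flips.
\end{proof}

The exception found in \cite{JH} thus comes from the coincidence $2^{n-2}=n$ at $n=4$. Applied to the first oracle call, the proposition also settles the problem of \cite{Qu}.

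\begin{corollary}
No hypergraph state is SLOCC equivalent to $W_n$ for $n\geq4$, or to $D_{n,k}$ for $n\geq5$ and $1\leq k\leq n-1$.
\end{corollary}

The same method gives a converse to the result of \cite{HJN} on the GHZ class. By a \emph{half-cube} we mean a set $\{x: x_i=\varepsilon\}$.

\begin{proposition}\label{groverGHZ}
Let $n\geq5$ and $|\mathcal S|\notin\{\frac N4,\frac N2,\frac{3N}4\}$. The state after any positive number of iterations is equivalent to $GHZ_n$ if and only if $\mathcal S$ or its complement is a single string, or a half-cube together with one more string. For $|\mathcal S|<N/4$ this happens if and only if $|\mathcal S|=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{twoadic}, $\xi\notin\{\infty,0,\pm1,\pm\frac13\}$. In particular the two amplitudes $\alpha,\beta$ are distinct and nonzero. For the listed sets the state is, up to relabelling,
\[
\beta\one+(\alpha-\beta)\ket x\qquad\text{or}\qquad(\beta\ket0+\alpha\ket1)\otimes\one+(\alpha-\beta)\ket0\otimes\ket x,
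\]
and (F3) applies.

Conversely, let $\psi=\bigotimes_iu_i+\bigotimes_iv_i\sim GHZ_n$. Put $Q=\{i:u_i\propto\one\}$ and $Q'=\{i:v_i\propto\one\}$. These sets are disjoint, and we assume $|Q|\geq|Q'|$. We claim that for each pair $\{i,j\}$, either the pair or its complement is contained in $Q$ or in $Q'$.

The $(i,j)$-faces span the plane $\Pi=\langle u_i\otimes u_j,v_i\otimes v_j\rangle$. If there are only two distinct faces, some linear functional equals $1$ on both. Then $\one$ lies in the span of the two product vectors on the other qubits, and (F3) proves the claim.

Otherwise take three distinct faces. Vertices of a cube are never collinear, so their affine hull is $\Pi$ and contains $0$. On these three faces, the four entries of $y$ give four vectors of $\{\pm1\}^3$, and every affine relation between them holds at $y=-\xi\one$. A constant vector would give $\xi=\pm1$. Two opposite vectors would give $\xi=0$. Three nonconstant, pairwise non-proportional vectors satisfy a relation $\pm y_1\pm y_2\pm y_3=1$, which would give $\xi\in\{\pm1,\pm\frac13\}$. So the four entries fall into two classes of equal ones, and $\Pi$ is the space of matrices which are constant on each class. It contains $\one$, and (F3) again proves the claim.

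In particular $Q\neq\emptyset$. If $|Q|\leq n-2$, take $i\in Q$ and $j\notin Q$. The claim forces the complement of $\{i,j\}$ into $Q'$, so $n\geq|Q|+|Q'|\geq2(n-2)$, which is false. Hence $|Q|\geq n-1$, and after relabelling $\psi=u_0\otimes\one+v_0\otimes v$, where $v$ satisfies the hypotheses of Lemma \ref{elementary}(c).

On each of the two half-cubes of qubit $0$, the set $\mathcal S$ is thus empty, full, equal to $T$, or equal to the complement of $T$. Here $T$ is a fixed string or the set of strings of even weight. The second choice makes $|\mathcal S|$ a multiple of $N/4$, so $T$ is a string. If neither half is empty or full, then qubit $0$ factors out or $|\mathcal S|=N/2$. If both are empty or full, $\psi$ is a product state. The remaining sets are those of the statement.
\end{proof}

\section{Entanglement in Shor's algorithm}\label{shor}

\subsection{Shor's algorithm}

In the period-finding routine of \cite{Shor}, measuring the second register leaves the first one in a periodic state
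\begin{equation}
\Psi_{l,r}=\sum_{h=0}^{A-1}\ket{l+hr},\qquad A=\left\lceil\frac{N-l}r\right\rceil.
\end{equation}
The QFT is then applied to this state. In the algorithm itself $l<r$ and $r^2\leq N$. As in \cite{JH}, we allow all shifts $0\leq l<N$ and all periods $1\leq r<N$.

Write $r=2^sr'$ with $r'$ odd. If $l<r$, then
\begin{equation}\label{inputrank}
\Psi_{l,r}(x)=[\,x\equiv l\bmod2^s\,]\cdot\frac1{r'}\sum_{h=0}^{r'-1}\exp\big(2\pi\mathrm ih(x-l)/r'\big),
\end{equation}
where the bracket is $1$ if the congruence holds and $0$ otherwise. Each term is a product vector, so the rank is at most $r'$.

\subsection{Previous work}

In 2005 and 2010, Shimoni \textit{et al.} \cite{Shimoni} and Most \textit{et al.} \cite{Most} evaluated the Groverian measure of periodic states, and found that the QFT hardly changes it. This quantitative line of work continues, for instance in \cite{Ye}.

In 2010, Abbott \cite{Abbott} characterized the product states whose transform is again a product state. In 2012, Savostyanov \cite{Sav} exhibited product vectors whose transform has full ranks as a tensor train.

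Simulations by matrix product states \cite{Woolfe,Dang} then related the period to the Schmidt ranks along a chain of qubits before the QFT. In 2023, Chen, Stoudenmire and White \cite{CSW} showed that, without its bit reversal, the QFT has rapidly decaying Schmidt coefficients along the chain. Approximations of this kind do not determine SLOCC classes.

The closest work is again \cite{JH}. It tabulates the classes before and after the QFT for $n=3,4$. For general $n$ it gives sufficient conditions for separability, and shows that at least $\lfloor(N-2)/3\rfloor+3$ pairs $(l,r)$ give a periodic state in the GHZ class. We show below that this bound is exact.

\subsection{Entanglement of periodic states}

\begin{proposition}\label{before}
Let $n\geq5$ and $1\leq k\leq n-1$. No periodic state is equivalent to $D_{n,k}$. Moreover $\Psi_{l,r}\sim GHZ_n$ if and only if
\begin{itemize}
\item $r=1$ and $l\in\{1,\frac N2-1\}$, or
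\item $2l+r=N-1$ and $l\leq\frac{N-2}3$.
\end{itemize}
There are exactly $\lfloor(N-2)/3\rfloor+3$ such pairs.
\end{proposition}

\begin{proof}
The listed pairs are those of \cite{JH}, and they give the GHZ class by (F3). Suppose that $\psi=\Psi_{l,r}$ is equivalent to $D_{n,k}$ or to $GHZ_n$. Neither qubit $0$ nor qubit $n-1$ factors out, so $r$ is odd and $l<N/2$.

\emph{Case $r\geq5$.} A $(0,1)$-face corresponds to four consecutive integers, so it has at most one nonzero entry. Four consecutive terms of the progression are distinct modulo $4$. The Schmidt rank of this pair of qubits is therefore $\min(A,4)$, and (F1) gives $A\leq3$. The rank of $\psi$ is at most $3$, so by (F2) we are in the GHZ case. Then $A=2$, and the strings $l$ and $l+r$ are complementary. This means that $2l+r=N-1$ and $l+2r\geq N$, which is the second item.

\emph{Case $r=3$.} Consider the $(n-3,n-2)$-faces with $x_{n-1}=1$. The $n-3\geq2$ low bits realize all residues modulo $3$, so these faces span the hyperplane $F_{00}=F_{11}$. By (F1) we are in the Dicke case, and all $(n-3,n-2)$-faces lie in this hyperplane. Hence
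\[
\psi(x)=\psi(x+3N/8)\qquad\text{for }0\leq x<N/8.
\]
Let $x_-$ and $x_+$ be the least and the greatest integers of $[0,N/8)$ congruent to $l$ modulo $3$. If $l\geq3$, then $\psi(x_-)=0$, so $l>3N/8$. Then $\psi(x_+)=0$, so $l\geq x_++3N/8+3\geq N/2$, which is false. Hence $l\leq2$, and \eqref{inputrank} contradicts (F2).

\emph{Case $r=1$.} The restriction of $\psi$ to $x_{n-1}=1$ is $\one$. If $\psi\sim D_{n,k}$, this restriction is equivalent to a combination of $D_{n-1,k-1}$ and $D_{n-1,k}$. By (F4) we get $k\in\{1,n-1\}$. This contradicts Proposition \ref{W}, since $A>N/2>2n-1$.

So $\psi\sim GHZ_n$. The span of its two restrictions contains two product vectors with non-proportional factors. By (F3) one of them is $\one$. The other is constant on $[0,l)$ and on $[l,N/2)$, so it is not a multiple of $(-1)^{|x|}$. By Lemma \ref{elementary}(c) it is a multiple of a basis vector, which gives $l=1$ or $l=N/2-1$.
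\end{proof}

\begin{rem}
The hypothesis $n\geq5$ is needed. On four qubits $\Psi_{0,3}$ has support $\{0,3,6,9,12,15\}$, and flipping the qubits $1$ and $3$ turns it into $D_{4,2}$.
\end{rem}

\subsection{Entanglement of periodic states after QFT}

For $e\in\mathbb Z$, let $g_e(z)=(1-z^e)/(1-z)$. This Laurent polynomial has $|e|$ consecutive nonzero coefficients, and $g_e(1)=e$. With $\omega=\exp(2\pi\mathrm i/N)$, the transform of $\Psi_{l,r}$ has amplitudes proportional to $\omega^{lx}g_A(\omega^{rx})$.

The factor $\omega^{lx}$ is a product of one-qubit phase gates. Put $m=n-s$ and $M=2^m$, so that $\zeta=\omega^r$ is a primitive $M$-th root of unity. The $s$ most significant qubits factor out, and up to local unitaries the other $m$ qubits are in the state
\begin{equation}
\Phi=\sum_{x=0}^{M-1}g_A(\zeta^x)\ket x,\qquad1\leq A\leq M.
\end{equation}
The vectors $\chi_h=\sum_x\zeta^{hx}\ket x$ are product vectors, and
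\begin{equation}\label{twosums}
\Phi=\sum_{h=0}^{A-1}\chi_h=M\ket{0\dots0}-\sum_{h=A}^{M-1}\chi_h.
\end{equation}
The rank of $\Phi$ is therefore at most
\[
R=\min(A,\,M-A+1).
\]

\begin{theorem}\label{schmidt}
Split $\{0,\dots,m-1\}$ into two sets $K,L$ of sizes $a\geq1$ and $b$. Assume that $b\geq a+2$, or that $b=a+1$ and $L=\{0,\dots,b-1\}$. Let $i=\min L$, and let $E$ be a multiple of $2^{m-i}$ nearest to $A$. The Schmidt rank of $\Phi$ across $K|L$ is
\[
\begin{cases}
\min(2^a,\,A)&\text{if }E=0,\\[2pt]
\min\big(2^a,\;2^a-2^{a-j}+|A-E|+1\big)&\text{if $E$ is an odd multiple of }2^{m-j}.
\end{cases}
\]
In particular it equals $\min(2^a,R)$ when $0\in L$.
\end{theorem}

Up to diagonal factors, the coefficient matrix is a Loewner matrix. The link between the rank of such matrices and rational interpolation is classical \cite{AA}. We combine it with a symmetry of the nodes, which forces the interpolant to be a monomial.

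\begin{proof}
Let $U$ and $V$ be the sets of numbers $\zeta^x$ with $x$ supported on $K$ and on $L$ respectively. We need the rank of the matrix $(g_A(uv))_{u\in U,v\in V}$. Note that $uv=1$ only for $u=v=1$.

Put $\eta=\zeta^{2^i}$ and $e=A-E$. The order of $\eta$ is $T=2^{m-i}\geq2^b$. We have $|e|\leq T/2$, and $v^T=1$ for all $v\in V$. At least $2^{b-1}$ elements $v\in V$ satisfy $\eta v\in V$, namely those with $x_i=0$. If $L=\{0,\dots,b-1\}$, there are $2^b-1$ of them. Under either hypothesis there are at least $2^{a+1}-1$.

Let $(c_u)$ be a nonzero vector with $\sum_uc_ug_A(uv)=0$ for all $v\in V$. With $\Delta=\prod_u(1-uz)$, define nonzero polynomials $p,q$ of degree less than $2^a$ by
\[
\frac p\Delta=\sum_u\frac{c_u}{1-uz},\qquad\frac q\Delta=\sum_u\frac{c_uu^A}{1-uz}.
\]
Then $p-z^Aq=\Delta\sum_uc_ug_A(uz)$ vanishes on $V$. The polynomial
\[
p(\eta z)q(z)-\eta^Ap(z)q(\eta z)
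\]
vanishes whenever $z$ and $\eta z$ are both in $V$. Its degree is at most $2^{a+1}-2$, so it is zero.

The zeros and the poles of $p/q$ in $\CC^*$ are thus permuted by multiplication by $\eta$. There are fewer than $T$ of each, so there are none. Hence $p/q=\gamma z^{e'}$, with $|e'|<2^a\leq T/2$ and $e'\equiv A\pmod T$. It follows that $e'=e$. Evaluating at a point of $V$ where $q\neq0$ gives $\gamma=1$. We have shown that
\[
\sum_u\frac{c_u}{1-uz}=z^e\sum_u\frac{c_uu^A}{1-uz}.
\]
Comparing the poles at $z=1/u$, and then rewriting this identity, we obtain
\begin{equation}\label{kernel}
c_u=0\ \text{ outside }U_0=\{u\in U:u^E=1\},\qquad\sum_uc_ug_e(uz)=0.
\end{equation}
For $u\in U_0$ and $v\in V$ we have $g_A(uv)=g_e(uv)$, except at $u=v=1$, where the difference is $E$. So the left kernel consists exactly of the vectors which satisfy \eqref{kernel} and $Ec_1=0$.

The second condition in \eqref{kernel} is a Vandermonde system of $|e|$ equations. If $E=0$, then $U_0=U$, and the kernel has dimension $\max(0,2^a-A)$. If $E$ is an odd multiple of $2^{m-j}$, then $0\leq j\leq i$, so $K$ contains $0,\dots,j-1$. The set $U_0$ corresponds to the $x$ divisible by $2^j$, and has $2^{a-j}$ elements. The kernel then has dimension $\max(0,2^{a-j}-1-|e|)$. This gives the formula. When $i=0$ we have $E\in\{0,M\}$, and the formula reduces to $\min(2^a,R)$.
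\end{proof}

This locates the output of the algorithm among the secant varieties.

\begin{corollary}\label{secant}
Let $m\geq3$ and $1\leq d<2^{\lfloor(m-1)/2\rfloor}$. Then $[\Phi]\in\sigma_d(X)$ if and only if $R\leq d$. In that case the rank and the border rank of $\Phi$ are both equal to $R$.
\end{corollary}

\begin{proof}
Take for $K$ the $\lfloor(m-1)/2\rfloor$ most significant qubits. By Theorem \ref{schmidt}, the border rank is at least $\min(2^{\lfloor(m-1)/2\rfloor},R)$. The rank is at most $R$.
\end{proof}

The state $W_n$ has border rank $2$ and rank $n$, which explains its absence. For odd $r$, the corollary excludes in the same way every state whose border rank is smaller than both its rank and $\sqrt N/2$.

\begin{proposition}\label{after}
Let $n\geq5$ and $1\leq k\leq n-1$. The transform of $\Psi_{l,r}$ is never equivalent to $D_{n,k}$. It is equivalent to $GHZ_n$ if and only if $(l,r)=(1,1)$, or $r$ is odd and $A=2$. There are exactly $N^2/8+1$ such pairs.
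\end{proposition}

\begin{proof}
If $r$ is even, a qubit factors out. Let $r$ be odd, so that $m=n$. By Theorem \ref{schmidt}, the two most significant qubits have Schmidt rank $\min(4,R)$ with the others. If $\Phi\sim D_{n,k}$, then (F1) gives $R\leq3$, which contradicts (F2).

If $\Phi\sim GHZ_n$, then $R=2$. So $A=2$ or $A=N-1$, and the latter means $(l,r)=(1,1)$. Conversely, in these two cases \eqref{twosums} gives $\Phi=\chi_0+\chi_1$ or $\Phi=N\ket{0\dots0}-\chi_{N-1}$. The factor of $\chi_h$ on qubit $\nu$ is $(1,\zeta^{h2^\nu})$, so (F3) applies.

For a given $r$, exactly $\min(r,N-r)$ shifts give $A=2$. The sum of these numbers over all odd $r$ is $2(N/4)^2=N^2/8$.
\end{proof}

\begin{rem}
The sufficiency argument also holds for $n=4$. The $32$ entries with $r$ odd and $A=2$ in Table III of the arXiv version of \cite{JH} are labelled $L_{00c_2}$, a normal form which has a Schmidt rank equal to $3$. These states have rank $2$ and belong to the GHZ class, denoted there by $G_{00cc}$.
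\end{rem}

We end with the parameters that Shor's algorithm actually uses.

\begin{corollary}
Suppose that $l<r$, that $r^2\leq N$, and that $r$ is not a power of $2$. Then every reduced density matrix of $\Phi$ on at most $m/2-1$ qubits has full rank.
\end{corollary}

\begin{proof}
We use the notation of Theorem \ref{schmidt}, with $b\geq a+2$. We have $|A-M/r'|<1$ and $3\leq r'\leq\sqrt M\leq2^b$. Hence $A>2^a-1$, which settles the case $E=0$. Let $E$ be an odd multiple of $2^{m-j}$. Since $2^j/r'$ is not an integer, $|M/r'-E|\geq2^{m-j}/r'\geq2^{a-j}$. Thus $|A-E|+1>2^{a-j}$, and the Schmidt rank is again $2^a$.
\end{proof}

For $r=3$, for example, the QFT turns a state of rank at most $3$ into a state in which every set of at most $n/2-1$ qubits has maximal Schmidt rank. These are exact ranks, and they are compatible with the good low-rank approximations of \cite{CSW}.

\section{Conclusion}\label{conclusion}

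The absence of the W state observed in \cite{JH} holds without exception from five qubits on, and it extends to all entangled Dicke states. For Grover's algorithm, a two-valued state in a Dicke class needs a parameter $\xi$ of $2$-adic valuation zero. The algorithm meets such a value only on a uniform superposition of $N/4$ strings, and no state in a Dicke class has this form. For Shor's algorithm, the output lies on a low secant variety only when it has the corresponding rank.

Some questions remain open. We have not explained the absence of the four-qubit families $L_{abc_2}$ and $L_{ab_3}$, also reported in \cite{JH}. Theorem \ref{schmidt} leaves out most bipartitions with $a=\lfloor m/2\rfloor$. Finally, we have not treated the states that occur between the elementary gates of the QFT.

\appendix
\section{Hyperplanes spanned by vertices of the four-dimensional cube}

The following list is known (see \cite{Aich}). We include a short verification.

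\begin{lemma}\label{cube}
Let $B\cdot y=d$ be an affine hyperplane spanned by points of $\{\pm1\}^4$. Up to a scalar, and up to permutations and sign changes of the coordinates, $(B;d)$ is one of
\[
(1,0,0,0;1),\quad(1,1,0,0;0),\quad(1,1,1,0;1),\quad(1,1,1,1;0),\quad(1,1,1,1;2),\quad(2,1,1,1;1).
\]
\end{lemma}

\begin{proof}
Change signs so that the hyperplane contains $\one$, and put $x=(\one-y)/2$. Then $d=B\cdot\one$, and the hyperplane $B\cdot x=0$ is spanned by the rows of a $3\times4$ matrix with entries $0,1$. So $B$ is the unique linear relation between its four columns. A zero column gives the first type, and two equal columns give the second.

Otherwise the columns are four of the seven vectors $e_i$, $g=e_1+e_2+e_3$ and $f_i=g-e_i$, where $e_1,e_2,e_3$ is the standard basis. There are six dependent triples, with relations $e_i+f_i=g$ and $e_i+e_j=f_k$ for $\{i,j,k\}=\{1,2,3\}$. They give the third type, and account for $24$ of the $35$ quadruples. Up to permuting the indices, the other $1+1+3+3+3$ quadruples satisfy
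\[
e_1+e_2+e_3=g,\quad f_1+f_2+f_3=2g,\quad e_1+f_1=e_2+f_2,\quad f_2+f_3=e_1+g,\quad f_2+f_3=f_1+2e_1.
\]
These give the last three types.
\end{proof}

\begin{thebibliography}{99}
\bibitem{JH} H. Jaffali and F. Holweck, \textit{Quantum entanglement involved in Grover's and Shor's algorithms: the four-qubit case}, arXiv:1811.08894 (2018).
\bibitem{HJN} F. Holweck, H. Jaffali and I. Nounouh, \textit{Grover's algorithm and the secant varieties}, arXiv:1607.06128 (2016).
\bibitem{GMO} M. Gharahi, S. Mancini and G. Ottaviani, \textit{Fine-structure classification of multiqubit entanglement by algebraic geometry}, Phys. Rev. Research \textbf{2}, 043003 (2020).
\bibitem{CCDJW} L. Chen, E. Chitambar, R. Duan, Z. Ji and A. Winter, \textit{Tensor rank and stochastic entanglement catalysis for multipartite pure states}, Phys. Rev. Lett. \textbf{105}, 200501 (2010).
\bibitem{Grover} L. K. Grover, \textit{A fast quantum mechanical algorithm for database search}, Proc. 28th ACM STOC, 212 (1996).
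\bibitem{BM} D. Bru{\ss} and C. Macchiavello, \textit{Multipartite entanglement in quantum algorithms}, Phys. Rev. A \textbf{83}, 052313 (2011).
\bibitem{Qu3} R. Qu, Z.-S. Li, J. Wang and Y.-R. Bao, \textit{Multipartite entanglement and hypergraph states of three qubits}, arXiv:1301.3576 (2013).
\bibitem{Qu} R. Qu, Y.-P. Ma, B. Wang and Y.-R. Bao, \textit{Relationship among locally maximally entanglable states, W states and hypergraph states under local unitary transformations}, arXiv:1304.6275 (2013).
\bibitem{review} D. Poderini, D. Bru{\ss} and C. Macchiavello, \textit{Quantum hypergraph states: a review}, arXiv:2603.10917 (2026).
\bibitem{Mermin} H. de Boutray, H. Jaffali, F. Holweck, A. Giorgetti and P.-A. Masson, \textit{Mermin polynomials for entanglement evaluation in Grover's algorithm and Quantum Fourier Transform}, arXiv:2001.05192 (2020).
\bibitem{Shor} P. W. Shor, \textit{Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer}, SIAM J. Comput. \textbf{26}, 1484 (1997).
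\bibitem{Shimoni} Y. Shimoni, D. Shapira and O. Biham, \textit{Entangled quantum states generated by Shor's factoring algorithm}, arXiv:quant-ph/0510042 (2005).
\bibitem{Most} Y. Most, Y. Shimoni and O. Biham, \textit{Entanglement of periodic states, the quantum Fourier transform and Shor's factoring algorithm}, arXiv:1001.3145 (2010).
\bibitem{Ye} L. Ye, Z. Wu and S.-M. Fei, \textit{Coherence and entanglement dynamics in Shor's algorithm}, arXiv:2604.06639 (2026).
\bibitem{Abbott} A. A. Abbott, \textit{De-quantisation of the quantum Fourier transform}, arXiv:1006.3989 (2010).
\bibitem{Sav} D. V. Savostyanov, \textit{QTT-rank-one vectors with QTT-rank-one and full-rank Fourier images}, Linear Algebra Appl. \textbf{436}, 3215 (2012).
\bibitem{Woolfe} K. J. Woolfe, C. D. Hill and L. C. L. Hollenberg, \textit{Scale invariance and efficient classical simulation of the quantum Fourier transform}, arXiv:1406.0931 (2014).
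\bibitem{Dang} A. Dang, C. D. Hill and L. C. L. Hollenberg, \textit{Optimising matrix product state simulations of Shor's algorithm}, arXiv:1712.07311 (2017).
\bibitem{CSW} J. Chen, E. M. Stoudenmire and S. R. White, \textit{Quantum Fourier transform has small entanglement}, PRX Quantum \textbf{4}, 040318 (2023).
\bibitem{AA} A. C. Antoulas and B. D. O. Anderson, \textit{On the scalar rational interpolation problem}, IMA J. Math. Control Inform. \textbf{3}, 61 (1986).
\bibitem{Aich} O. Aichholzer and F. Aurenhammer, \textit{Classifying hyperplanes in hypercubes}, SIAM J. Discrete Math. \textbf{9}, 225 (1996).
\end{thebibliography}

\end{document}
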